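\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{mtheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cC}{\mathsf{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Bits}{\{0,1\}}
\newcommand{\Fits}{\{-1,1\}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\tr}{tr}

\title{A Near-Cubic Lower Bound for $3$-Query Locally Decodable Codes\\ with Sharp Error Dependence from Kikuchi Second Moments}
\author{Claude}
\date{Autonomous unpublished manuscript}

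\begin{document}
\maketitle

\begin{abstract}
A code $\cC\colon\Bits^k\to\Bits^n$ is $(q,\delta,\eps)$-locally decodable if $q$ queries to a codeword with $\delta n$ errors suffice to guess any requested message bit with advantage $\eps$. For $q=3$, Alrabiah, Guruswami, Kothari and Manohar proved that $k^3\le O(n\log^6n/\eps^{32}\delta^{16})$, and Janzer and Manohar improved this to $k^3\le O(n\log^3n/\eps^{20}\delta^{8})$. Both bounds are vacuous for codes that correct fewer than $n^{3/4}$ errors.

We prove that $k^3\le O(n\log^2(\delta n)/\eps^6\delta^2)$. Thus a $3$-query code that corrects $t$ errors has rate $O(\eps^{-2}(\log t/t)^{2/3})$, whatever its length. The exponent of $\delta$ is optimal, and the exponent of $\eps$ is optimal for codes in normal form. For every fixed $q$ we obtain the rate bound $O(\eps^{-2}t^{-2/q}\log t)$. The proof replaces the spectral norm of a Kikuchi matrix by its second moments on the lifted codewords, which can be computed exactly.
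\end{abstract}

\tableofcontents

\section{Introduction}

A \emph{locally decodable code} (LDC) stores a message so that each of its bits can be read back from a few symbols of a damaged codeword. Precisely, $\cC\colon\Bits^k\to\Bits^n$ is $(q,\delta,\eps)$-locally decodable if a randomized decoder, given an index $i$ and $q$ queries to any word within Hamming distance $\delta n$ of $\cC(b)$, outputs $b_i$ with probability at least $1/2+\eps$. The definition is due to Katz and Trevisan~\cite{KT00}. The survey~\cite{Yek12} describes the role of these codes in complexity theory and private information retrieval.

The basic problem is to determine how long such a code must be. Suppose first that $\delta$ and $\eps$ are constants. For two queries the answer is $n=2^{\Theta(k)}$~\cite{KdW04}. For three queries, matching vector codes have subexponential length~\cite{Yek08,Efr09}, and Ball, Podolskii and Prior~\cite{BPP26} recently reached $n=\exp(\exp(O((\log\log k)^2)))$. The known lower bounds are polynomial. Katz and Trevisan proved $n\ge\Omega(k^{3/2})$, Kerenidis and de Wolf~\cite{KdW04} proved $n\ge\tilde\Omega(k^2)$, and Alrabiah, Guruswami, Kothari and Manohar~\cite{AGKM23} proved $n\ge\tilde\Omega(k^3)$. The last bound was extended to $n\ge\tilde\Omega(k^{q/(q-2)})$ for all odd $q$ by Basu, Hsieh, Kothari and Lin~\cite{BHKL25} and by Janzer and Manohar~\cite{JM25}.

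The cubic bounds deteriorate quickly when $\delta$ or $\eps$ is small, as the following table shows.\footnote{The entry for~\cite{Lin26} follows from the bound on rainbow even covers proved there.}
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{lll}
Source & Binary $3$-query codes & Upper bound on $k^3/n$, up to a constant\\ \hline
\cite{AGKM23} & all & $\log^6n\,/\,\eps^{32}\delta^{16}$\\
\cite{JM25} & all & $\log^3n\,/\,\eps^{20}\delta^{8}$\\
\cite{HKMMS24} & linear & $\log^3n\,/\,\delta^{6}$\\
\cite{Lin26} & linear & $\log^6n\,/\,\delta^{3}$\\ \hline
Theorem~\ref{mthm:main} & all & $\log^2(\delta n)\,/\,\eps^{6}\delta^{2}$
\end{tabular}
\end{center}
For constant $\eps$, the argument of~\cite{KT00} bounds the rate of a code that corrects $t=\delta n$ errors by $O(t^{-1/3})$. This is stronger than the bound of~\cite{JM25} throughout the range $t\le n^{6/7}$.

\paragraph{Our Work.} We prove a near-cubic bound that keeps its strength for any number of errors.

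\begin{mtheorem}\label{mthm:main}
Every $(3,\delta,\eps)$-locally decodable code $\cC\colon\Bits^k\to\Bits^n$ with $\delta n\ge2$ satisfies
\[
k^3\le n\cdot O\!\left(\frac{\log^2(\delta n)}{\eps^6\delta^2}\right).
\]
Equivalently, with $t=\delta n$, the rate of $\cC$ is $k/n\le O\big(\eps^{-2}(\log t/t)^{2/3}\big)$.
\end{mtheorem}

Up to the logarithm, this squares the Katz--Trevisan rate bound for every $t$. For example, with $\sqrt n$ errors and constant $\eps$, the earlier bounds above give at best $k\le O(n^{5/6})$, even for linear codes. Theorem~\ref{mthm:main} gives $k\le\tilde O(n^{2/3})$. For constant $\delta$ and $\eps$ it gives $n\ge\Omega(k^3/\log^2k)$, which saves a logarithm over~\cite{JM25}.

The exponent of $\delta$ cannot be lowered, even at the price of more logarithms or a worse dependence on $\eps$. The theorem also holds for \emph{normally decodable} codes, the class to which~\cite{AGKM23} reduces, and for that class the exponent of $\eps$ cannot be lowered either. We prove both statements in Appendix~\ref{app:opt}.

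The method applies to any number of queries and any alphabet.

\begin{mtheorem}\label{mthm:general}
Let $q\ge2$. Every $(q,\delta,\eps)$-locally decodable code $\cC\colon\Bits^k\to\Sigma^n$ with $\delta n\ge2$ satisfies
\[
k\le O_q\!\left(|\Sigma|^{2q+1}\,\eps^{-2}\,\delta^{-2/q}\,n^{1-2/q}\log(\delta n)\right).
\]
For $q=3$, the factor $\log(\delta n)$ may be replaced by $\log^{2/3}(\delta n)$.
\end{mtheorem}

For odd $q$, the corresponding factor in~\cite{JM25} is $\eps^{-6-2/q}\delta^{-2-2/q}$ in place of $\eps^{-2}\delta^{-2/q}$. For $q=3$, the alphabet factor in the bound on $k^3$ drops from the $|\Sigma|^{41}$ of~\cite{AGKM23} to $|\Sigma|^{21}$. The case of even $q$ is much easier, and for constant $\delta$ and $|\Sigma|$ it is essentially contained in~\cite{KdW04,BG20}.

\subsection{Proof overview}

\paragraph{The XOR instance.} The decoder supplies $k$ signed hypergraph matchings $M_1,\dots,M_k$, each with at most $t\approx\delta n$ hyperedges. For a random $b\in\Fits^k$, the codeword gives the multilinear form $M_b=\sum_ib_iM_i$ an expected value of $\Omega(\eps tk)$. We show that for arbitrary matchings the expected maximum of $M_b$ is $O(t\sqrt{kK})$, where $K$ is roughly $nt^{-2/q}$. It follows that $k\le O(K/\eps^2)$. The sharp dependence on $\eps$ comes from having exactly $\sqrt k$ in this estimate.

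\paragraph{Second moments in place of norms.} The Kikuchi method lifts an assignment to a unit vector $\psi_b$ indexed by sets of about $\ell$ vertices, and lifts $M_i$ to a matrix $B_i$. The usual next step is to prune rows until $B_i$ has small spectral norm and then apply the Matrix Khintchine inequality. We use instead the inequality
\[
\sum_i\E\big[b_i\ip{\psi_b}{B_i\psi_b}\big]\le2\sqrt{S\cdot\Lambda(\alpha,\beta)},\qquad
\alpha=\sum_i\E\norm{B_i\psi_b}^2,\quad\beta=\sum_i\E\norm{B_i^\top\psi_b}^2 .
\]
Here $S$ is the entropy of $\E[\psi_b\psi_b^\top]$, and $\Lambda(\alpha,\beta)=(\alpha-\beta)/\log(\alpha/\beta)$ is the logarithmic mean. Only the action of $B_i$ on the lifted assignments matters, so no pruning is needed. We let each vertex enter the index set a Poisson number of times, with mean at most $\theta=\ell/n$. Then $S$ is about $\ell\log(1/\theta)$, and $\alpha$ and $\beta$ have exact formulas.

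\paragraph{Warmup: even $q$.} Let $B_i$ delete half of a hyperedge from the index set and insert the other half. Then $\alpha,\beta\le O(k(t^2+t\theta^{-q/2}))$. The choice $\theta=t^{-2/q}$ gives $K=nt^{-2/q}\log t$.

\paragraph{The case of $q=3$.} As in~\cite{AGKM23}, we use Cauchy--Schwarz to eliminate one of the three variables. This produces a $4$-XOR instance whose advantage is only $\eps^2$, so treating it like a fresh instance would lose in $\eps$. However, its value is an \emph{energy}: the squared length of the gradient of $M_b$. Most terms of $\alpha$ and $\beta$ can be bounded by energies of this same kind, which gives a self-bounding inequality. The one remaining term is the analogous energy for pairs of vertices.

The pair energy is governed by a bipartite $2$-XOR instance between pairs and vertices. After removing very popular pairs, the two sides of this instance have polynomially different degrees. The logarithmic mean then gains a factor of $\log t$, which cancels the logarithm in the entropy.

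\subsection{Discussion: earlier techniques and what remains open}

Kikuchi matrices come from~\cite{WAM19}, and a bosonic formulation close to ours appears in~\cite{Has20}. The Cauchy--Schwarz step with a random bipartition of the message is taken from~\cite{AGKM23}. The hypergraph decomposition goes back to~\cite{GKM22}. The degree thresholds and the imbalanced treatment of popular tuples in Section~\ref{sec:general} follow~\cite{JM25}.

Charging the message bits against the entropy of a quantum state is the method of~\cite{Nay99,KdW04}, and it was recently applied to general binary codes in~\cite{AG26}. The logarithmic mean enters through the Hessian of the entropy, which is the Bogoliubov--Kubo--Mori metric~\cite{PT93}. Our second moments are close relatives of the tensor variance parameters of~\cite{BGJLR24}. What we add is the analysis of odd arity by energies, in Lemmas~\ref{lem:grouped} and~\ref{lem:cs}.

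We do not improve the exponent $3$. Proving $n\ge k^{3+c}$ for constant $\delta$ and $\eps$ remains the main open problem, and even $n\ge\Omega(k^3)$ is not proved here. Also, our example for the exponent of $\eps$ is normally decodable but does not withstand adversarial errors. We do not know whether a near-cubic bound for locally decodable codes with constant $\delta$ needs to depend on $\eps$ at all.

\section{Preliminaries}

\subsection{Basic notation}

Logarithms are natural. We write $X\lesssim Y$ if $X\le CY$ for a constant $C$ that depends only on the arity. The vector $b$ is uniform in $\Fits^k$.

Let $T\in\R^{V_1\times\dots\times V_r}$ be a tensor. We call $1,\dots,r$ its \emph{positions} and $V_1,\dots,V_r$ its \emph{parts}. Let $y=(y^1,\dots,y^r)$ with $y^j\in\R^{V_j}$. For a set $W$ of positions, $T[W;y]$ denotes the tensor on $\prod_{j\in W}V_j$ obtained by contracting every position $j\notin W$ with $y^j$. Thus $T(y):=T[\emptyset;y]$ is the multilinear form of $T$. The norm $\norm{\cdot}$ of a vector or tensor is always the Euclidean norm of its entries.

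An \emph{assignment} is a tuple $x$ with $x^j\in[-1,1]^{V_j}$ for all $j$. Every maximum over $x$ ranges over assignments, and $\val(T):=\max_xT(x)$.

\subsection{Locally decodable codes and signed matchings}

\begin{definition}[Locally decodable code]
A map $\cC\colon\Bits^k\to\Sigma^n$ is $(q,\delta,\eps)$-\emph{locally decodable} if there is a randomized algorithm with the following property. For every message $b$, every index $i$, and every $y\in\Sigma^n$ that differs from $\cC(b)$ in at most $\delta n$ places, the algorithm on input $i$ makes at most $q$ possibly adaptive queries to $y$ and outputs $b_i$ with probability at least $1/2+\eps$.
\end{definition}

\begin{definition}[Instances]
A \emph{signed matching} is a tensor with entries in $\{-1,0,1\}$ such that any two nonzero entries have different indices in every position. The index tuples of the nonzero entries are its \emph{hyperedges}. A \emph{$(k,t)$-instance} is a list $M=(M_1,\dots,M_k)$ of signed matchings on the same parts, each with at most $t$ hyperedges. Its \emph{arity} is the number of positions, and we write $M_b=\sum_ib_iM_i$.

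Hyperedges of different matchings are regarded as distinct, even if they have the same vertices. The \emph{degree} of a vertex, or of a tuple of vertices from different parts, is the number of hyperedges of $M$ that contain it.
\end{definition}

The next lemma is a version of the smoothing argument of~\cite{KT00}, arranged so that $t$ does not depend on $\eps$. It is proved in Appendix~\ref{app:normal}.

\begin{lemma}[Reduction to an instance]\label{lem:normal}
Let $\cC\colon\Bits^k\to\Sigma^n$ be $(q,\delta,\eps)$-locally decodable, and let $t=\lfloor\delta n\rfloor+1$. Then there is a $(k,t)$-instance $M$ of arity $q$, with parts of size $n|\Sigma|$, such that $\E\val(M_b)\gtrsim\eps tk/|\Sigma|^q$.
\end{lemma}

\subsection{Entropy and the little Grothendieck inequality}

The entropy of a positive semidefinite operator $\rho$ of trace $1$ and finite rank is $S(\rho)=-\tr(\rho\log\rho)$.

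\begin{fact}[see Chapter 11 of~\cite{NC00}]\label{fact:entropy}
Let $(\psi_b)_{b\in\Fits^k}$ be unit vectors in a real separable Hilbert space. Put $\rho=\E[\psi_b\psi_b^\top]$ and $\rho_i=\E[b_i\psi_b\psi_b^\top]$.
\begin{enumerate}
\item $S(\rho)$ is at most the Shannon entropy of the diagonal of $\rho$ in any orthonormal basis.
\item The numbers $\chi_i=S(\rho)-\frac12S(\rho+\rho_i)-\frac12S(\rho-\rho_i)$ satisfy $\sum_i\chi_i\le S(\rho)$.
\end{enumerate}
\end{fact}

The second item is subadditivity of conditional entropy. Given a register in the state $\psi_b$, the string $b$ has conditional entropy $k\log2-S(\rho)$, and the bit $b_i$ has conditional entropy $\log2-\chi_i$.

\begin{fact}[Little Grothendieck inequality, see~\cite{Nes98}]\label{fact:groth}
Let $\Phi$ be a linear map from $\R^V$ to a Euclidean space, and let $z_1,\dots,z_k\in\R^V$ satisfy $\sum_iz_i(u)^2\le D$ for all $u\in V$. Then
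\[
\sum_i\norm{\Phi z_i}^2\le\frac\pi2\,D\max_{z\in\Fits^V}\norm{\Phi z}^2 .
\]
\end{fact}

\subsection{A fact about the logarithmic mean}

For $\alpha,\beta\ge0$, define $\Lambda(\alpha,\beta)=\int_0^1\alpha^s\beta^{1-s}\,ds$.

\begin{fact}\label{fact:logmean}
The function $\Lambda$ is symmetric, nondecreasing in each argument, homogeneous of degree $1$, and at most $\max(\alpha,\beta)$. Moreover:
\begin{enumerate}
\item $\Lambda(\alpha,\beta)\le\alpha/\log(\alpha/\beta)$ for $\alpha>\beta>0$.
\item $1/\Lambda(\alpha,\beta)=\int_0^\infty\frac{dz}{(\alpha+z)(\beta+z)}$ for $\alpha,\beta>0$.
\item $\sum_mw_m\Lambda(\alpha_m,\beta_m)\le\Lambda(\sum_mw_m\alpha_m,\sum_mw_m\beta_m)$ for all weights $w_m\ge0$.
\end{enumerate}
\end{fact}
\begin{proof}
The first sentence is immediate from the definition. Integration gives $\Lambda(\alpha,\beta)=(\alpha-\beta)/\log(\alpha/\beta)$ for distinct positive $\alpha,\beta$, and $\Lambda(\alpha,\alpha)=\alpha$. Items 1 and 2 follow. Item 3 is H\"older's inequality applied for each $s$.
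\end{proof}

\section{Lower Bound for $3$-Query Locally Decodable Codes}\label{sec:main}

We deduce Theorem~\ref{mthm:main} from the following bound on XOR instances.

\begin{theorem}\label{thm:xor3}
Let $t\ge3$, and let $M$ be a $(k,t)$-instance of arity $3$ with parts of size at most $n$. Then
\[
\E\val(M_b)\lesssim t\sqrt{kK},\qquad\text{where }K=n(\log t/t)^{2/3}.
\]
\end{theorem}

\paragraph{Setup.} If $k<K$, the theorem follows from $\val(M_b)\le tk$. So assume $k\ge K$, and put $D=\lceil kt/n\rceil$. Since $Kt\ge n$, we have $kt/n\ge1$ and therefore $D\le2kt/n$.

Replace each vertex of degree $m>D$ by $\lceil m/D\rceil$ copies, and distribute its hyperedges so that each copy has degree at most $D$. This adds at most $kt/D\le n$ vertices to each part. It does not decrease $\val(M_b)$, because all copies of a vertex can be given the same value. We may therefore assume that
\begin{equation}\label{eq:setup}
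k\ge K,\qquad kt\le nD\le2kt,\qquad|V_j|\le2n,\qquad\text{every vertex has degree at most }D.
\end{equation}

\begin{definition}[Energy]
For a set $U$ of positions, the \emph{energy} of an instance $M$ at $U$ is
\[
\cE_U(M)=\E_b\max_x\norm{M_b[U;x]}^2 .
\]
For an integer $s$, we write $\cE_s(M)$ for the maximum of $\cE_U(M)$ over all $U$ of size $s$.
\end{definition}

By Cauchy--Schwarz, every position $j$ satisfies
\begin{equation}\label{eq:valenergy}
\E\val(M_b)\le\sqrt{|V_j|\cdot\cE_{\{j\}}(M)} .
\end{equation}

\paragraph{Overview: bounding the energies.} We first remove the hyperedges that contain very popular pairs. One estimate then bounds both the value of the removed part and the pair energy $\cE_2$ of the remainder. A second estimate bounds $\cE_1$ in terms of $\cE_2$. We state the lemmas for every odd arity $q=2h+1\ge3$, since Section~\ref{sec:general} reuses them. In this section only $h=1$ is needed.

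\begin{definition}[Grouping]
Let $U$ be a nonempty proper subset of the positions. A \emph{$(U,d)$-grouping} of $M$ is a partition $P$ of its hyperedges into groups of size at most $d$, such that the hyperedges in each group agree on $U$. The \emph{grouped instance} $G$ replaces the positions in $U$ by a single position $0$ with part $P$. Each hyperedge keeps its sign and its vertices outside $U$, and its vertex in position $0$ is its group.
\end{definition}

Two hyperedges of the same $M_i$ disagree on $U$, so they lie in different groups. Hence $G$ is again a $(k,t)$-instance. Giving each group the product of the values of its vertices in $U$ shows that $\val(M_b)\le\val(G_b)$. So by~\eqref{eq:valenergy},
\begin{equation}\label{eq:groupval}
\E\val(M_b)\le\sqrt{|P|\cdot\cE_{\{0\}}(G)} .
\end{equation}
If every tuple in the positions $U$ has degree at most $d$, then we can form one group for each tuple that occurs. For this $(U,d)$-grouping,
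\begin{equation}\label{eq:groupenergy}
\cE_U(M)=\cE_{\{0\}}(G).
\end{equation}

\begin{lemma}[Hypergraph decomposition]\label{lem:decomp}
Let $M$ be a $(k,t)$-instance of arity $2h+1$, and let $d_2,\dots,d_{h+1}$ be positive integers. The hyperedges of $M$ can be partitioned into an instance $M'$ and instances $M^U$, one for each set $U$ of positions with $2\le|U|\le h+1$, such that for each such $U$:
\begin{enumerate}
\item every tuple in the positions $U$ has degree at most $d_{|U|}$ in $M'$;
\item $M^U$ has a $(U,d_{|U|})$-grouping with at most $kt/d_{|U|}$ groups.
\end{enumerate}
\end{lemma}

In the next two lemmas, $t\ge3$, $\theta\in(0,1]$, and $K_\theta:=n\theta\log t$.

\begin{lemma}[Energy of a grouped instance]\label{lem:grouped}
Let $a\ge0$ and $a'\ge1$ be integers with $\theta^{-\max(a,a')}\le t$. Let $G$ be a $(k,t)$-instance with parts $P,V_1,\dots,V_{a+a'}$ in positions $0,1,\dots,a+a'$, where $|V_j|\le2n$. Suppose that every vertex of $P$ has degree at most $d$, where $d\ge k/n$. Then
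\[
\cE_{\{0\}}(G)\lesssim K_\theta\cdot\Lambda\Big(dt+\frac{kt}{n}\,\theta^{-a-1},\ dt\Big).
\]
\end{lemma}

\begin{lemma}[Self-bounding Cauchy--Schwarz]\label{lem:cs}
Let $M$ be a $(k,t)$-instance of arity $2h+1$, with parts of size at most $2n$ and vertex degrees at most $D$. If $\theta^{-h}\le t$, then
\[
\cE_1(M)\lesssim kt+K_\theta Dt+\sqrt{K_\theta DZ},\qquad\text{where }Z=\sum_{s=1}^h\theta^{-h-s}\,\cE_{s+1}(M).
\]
\end{lemma}

Lemma~\ref{lem:decomp} is proved in Section~\ref{sec:decomp}, and the other two lemmas are proved in Section~\ref{sec:refute}. We first show how they fit together.

\begin{proof}[Proof of Theorem~\ref{thm:xor3}]
Assume~\eqref{eq:setup}. Then $D\ge Kt/n\ge t^{1/3}$, so the integer $d=\lceil Dt^{-1/6}\rceil$ satisfies
\[
k/n\le d\le\min(D,\,2Dt^{-1/6}).
\]
Apply Lemma~\ref{lem:decomp} with $d_2=d$.

Let $|U|=2$, and let $G$ arise from a $(U,d)$-grouping of $M'$ or of $M^U$. Apply Lemma~\ref{lem:grouped} with $a=0$, $a'=1$ and $\theta=1/t$. By Fact~\ref{fact:logmean},
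\begin{equation}\label{eq:pair}
\cE_{\{0\}}(G)\lesssim\frac{n\log t}{t}\cdot\Lambda(2Dt,\,2Dt^{5/6})\le\frac{n\log t}{t}\cdot\frac{12Dt}{\log t}=12nD .
\end{equation}
For each of the three instances $M^U$, inequality~\eqref{eq:groupval} now gives
\[
\E\val(M^U_b)\lesssim\sqrt{\frac{kt}{d}\cdot nD}\le t\sqrt{knt^{-5/6}}\le t\sqrt{kK}.
\]

For $M'$, equations~\eqref{eq:groupenergy} and~\eqref{eq:pair} give $\cE_2(M')\lesssim nD$. Apply Lemma~\ref{lem:cs} with $\theta=(t^2\log t)^{-1/3}$. This choice satisfies $\theta^{-1}\le t$, $K_\theta=K$ and $n\theta^{-2}=Kt^2$. Hence $Z\lesssim KDt^2$. Since also $kt\le nD\le KDt$, the lemma gives $\cE_1(M')\lesssim KDt$. By~\eqref{eq:valenergy} and~\eqref{eq:setup},
\[
\E\val(M'_b)\lesssim\sqrt{nKDt}\lesssim t\sqrt{kK}.
\]
Finally, $\val(M_b)\le\val(M'_b)+\sum_U\val(M^U_b)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mthm:main}]
Let $t=\lfloor\delta n\rfloor+1$, so that $t\ge3$ and $\delta n\le t\le2\delta n$. Lemma~\ref{lem:normal} and Theorem~\ref{thm:xor3}, applied with parts of size $2n$, give
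\[
\eps tk\lesssim t\sqrt{kn(\log t/t)^{2/3}} .
\]
Therefore $k\lesssim\eps^{-2}n(\log t/t)^{2/3}$. Cubing this gives the theorem.
\end{proof}

\subsection{Hypergraph decomposition: proof of Lemma~\ref{lem:decomp}}\label{sec:decomp}

Start with $M'=M$ and all $M^U$ empty. Suppose that, for some $U$ with $2\le|U|\le h+1$, a tuple in the positions $U$ has degree greater than $d_{|U|}$ in $M'$. Move exactly $d_{|U|}$ of the hyperedges containing it from $M'$ to $M^U$, and declare them a group. Repeat until no such tuple remains. Item 1 then holds. Item 2 holds because there are at most $kt$ hyperedges and each group of $M^U$ has exactly $d_{|U|}$ of them. \qed

\section{Refuting the XOR Instances: Proofs of Lemmas~\ref{lem:grouped} and~\ref{lem:cs}}\label{sec:refute}

Both lemmas follow from one inequality, which takes the place of Matrix Khintchine and row pruning.

\begin{lemma}[Kikuchi second moment bound]\label{lem:kikuchi}
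Let $\omega$ be a random variable with finitely many values, independent of $b$. Let $T_1,\dots,T_k\in\R^{V_1\times\dots\times V_r}$ depend only on $\omega$, and let the vectors $y^j\in\R^{V_j}$ be arbitrary functions of $(\omega,b)$. Fix $\theta_j,\ell_j>0$ with $\theta_j\,\E\norm{y^j}^2\le\ell_j$. Define
\[
H=\sum_{j=1}^r\ell_j\log\Big(e+\frac{e|V_j|}{\ell_j}\Big),\qquad
N(A)=\sum_{W\subseteq A}\Big(\prod_{j\in W}\theta_j^{-1}\Big)\sum_{i=1}^k\E\norm{T_i[W;y]}^2 .
\]
Then for every set $A$ of positions, with complement $A^c$,
\[
\E\sum_{i=1}^kb_iT_i(y)\le2\sqrt{H\cdot\Lambda\big(N(A),N(A^c)\big)} .
\]
\end{lemma}

We apply this lemma first and prove it in Section~\ref{sec:kikuchi}. We call $\prod_{j\in W}\theta_j^{-1}$ the \emph{weight} of $W$.

\subsection{Grouped instances: proof of Lemma~\ref{lem:grouped}}

Write $\cE=\cE_{\{0\}}(G)$, which we may assume is positive, and $\ell=n\theta$. For each $b$, fix an assignment $x=x(b)$ that maximizes the norm of $F=G_b[\{0\};x]\in\R^P$. Thus $\E\norm{F}^2=\cE$.

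The part $P$ may be very large, so we first compress it with random signs, as in a count sketch~\cite{CCF02}. Go through the vertices of $P$, adding each to the current \emph{bin}, and start a new bin once the total degree of the current one reaches $d$. Every bin has total degree at most $2d$, and there are at most $kt/d+1\le2nt$ bins. Let $\pi(p)$ be the bin of $p$, and let $\omega=(\sigma_p)_{p\in P}$ be independent uniform signs.

Obtain $T_i$ from $G_i$ by replacing the vertex $p$ of each hyperedge with $\pi(p)$ and multiplying the sign of that hyperedge by $\sigma_p$. The hyperedges of $T_i$ still differ in every position other than $0$. Define
\[
y^0(c)=\sum_{p:\,\pi(p)=c}\sigma_pF_p\quad\text{for each bin }c,\qquad y^j=x^j\quad\text{for }j\ge1 .
\]
Then $\sum_ib_iT_i(y)=\norm{y^0}^2$. Since $F$ is independent of the signs, $\E\norm{y^0}^2=\cE$.

Apply Lemma~\ref{lem:kikuchi} with $A=\{0,1,\dots,a\}$ and
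\[
\theta_0=\ell/\cE,\qquad\ell_0=\ell,\qquad\theta_j=\theta,\qquad\ell_j=2\ell\qquad(j\ge1).
\]
All parts have size at most $2nt$, and $\ell\ge n/t$, so $H\lesssim\ell\log t=K_\theta$. There are three kinds of sets $W$ contained in $A$ or in $A^c$.

\begin{enumerate}
\item \emph{$0\in W$.} This occurs only in $N(A)$, and the weight is at most $\cE\theta^{-a}/\ell$. We claim that $\E\norm{T_i[W;y]}^2\le t$. If $W$ contains another position, then distinct hyperedges contribute to distinct entries, each by at most $1$ in absolute value. If $W=\{0\}$, two hyperedges may contribute to the same entry. But they carry different signs $\sigma_p$, and $x$ is independent of the signs, so the cross terms have mean zero. In both cases the contribution of $W$ is at most $\cE kt\theta^{-a}/\ell$.

\item \emph{$0\notin W$ and $W\ne\emptyset$.} Distinct hyperedges contribute to distinct entries, so $\norm{T_i[W;y]}^2\le\sum_ey^0(e_0)^2$. Here $e$ ranges over the hyperedges of $T_i$, and $e_0$ is the bin of $e$. The sum over $i$ is at most $2d\norm{y^0}^2$. The weight is at most $t$, so the contribution is at most $2dt\cE$.

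\item \emph{$W=\emptyset$.} By Cauchy--Schwarz, $T_i(y)^2\le t\sum_ey^0(e_0)^2$. The contribution is again at most $2dt\cE$.
\end{enumerate}

Hence $N(A)\lesssim\cE\,(dt+kt\theta^{-a}/\ell)$ and $N(A^c)\lesssim\cE\,dt$. Lemma~\ref{lem:kikuchi} and the homogeneity of $\Lambda$ give
\[
\cE^2\lesssim K_\theta\cdot\cE\cdot\Lambda\big(dt+kt\theta^{-a}/\ell,\ dt\big).
\]
Dividing by $\cE$ proves the lemma. \qed

\subsection{The Cauchy--Schwarz step: proof of Lemma~\ref{lem:cs}}

Write $q=2h+1$ and $\cE_s=\cE_s(M)$. After reordering the positions, $\cE_1=\cE_{\{1\}}(M)$. For each $b$, fix an assignment $x=x(b)$ that maximizes $\norm{M_b[\{1\};x]}$, and let $z_i=M_i[\{1\};x]\in\R^{V_1}$.

Let $U_i\subseteq V_1$ be the set of first vertices of the hyperedges of $M_i$. Then $|U_i|\le t$, and each $u\in V_1$ lies in at most $D$ of the sets $U_i$. The vector $z_i$ is supported on $U_i$ and has entries in $[-1,1]$.

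\paragraph{The derived instance.} Put each index of $[k]$ in $L$ or $R$ independently and uniformly at random, and let $Q=\sum_{j\in R}b_jM_j$. An ordered pair of distinct indices lies in $L\times R$ with probability $1/4$. Therefore
\begin{equation}\label{eq:cross}
\cE_1=\E\Big\lVert\sum_ib_iz_i\Big\rVert^2\le kt+4\,\E\sum_{i\in L}b_i\ip{z_i}{Q[\{1\};x]} .
\end{equation}
For $i\in L$, define a tensor $T_i$ with $4h$ positions by
\[
T_i(v,w)=\sum_{u\in V_1}M_i(u,v)\,Q(u,w),\qquad v,w\in V_2\times\dots\times V_q .
\]
For $i\in R$, let $T_i=0$. With $y=(x^2,\dots,x^q,x^2,\dots,x^q)$, the last sum in~\eqref{eq:cross} equals $\sum_ib_iT_i(y)$.

To match the hypotheses of Lemma~\ref{lem:kikuchi}, generate $b$ from two independent uniform strings $b'$ and $b''$, using $b'$ on $L$ and $b''$ on $R$. Then $b$ is uniform and independent of $L$. The tensors $T_i$ depend only on $\omega=(L,b'')$, and $\sum_ib_iT_i(y)=\sum_ib'_iT_i(y)$. We apply the lemma to $b'$, with all $\theta_j=\theta$ and all $\ell_j=2n\theta$. Since $\theta^{-1}\le t$, we have $H\lesssim K_\theta$. Let $A$ consist of the positions $2,\dots,h+1$ of both $v$ and $w$.

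\paragraph{The second moments.} The tensor $Q$ is the conditional expectation of $M_b$ given $R$ and $(b_j)_{j\in R}$. So Jensen's inequality gives, for every set $U$ of positions,
\begin{equation}\label{eq:jensen}
\E\max_{x'}\norm{Q[U;x']}^2\le\cE_{|U|}.
\end{equation}
A subset $W$ of $A$ or of $A^c$ consists of a set $W_1$ of positions of $v$ and a set $W_2$ of positions of $w$. Both are subsets of $\{2,\dots,q\}$ of size at most $h$. Let $s=|W_2|$. For $u\in V_1$, let $Q_u$ be the slice of $Q[\{1\}\cup W_2;x]$ whose first index is $u$. There are three cases.

\begin{enumerate}
\item \emph{$W_1\ne\emptyset$.} A hyperedge of $M_i$ with first vertex $u$ contributes to $T_i[W;y]$ a multiple of $Q_u$, with coefficient in $[-1,1]$. Different hyperedges differ on $W_1$, so these contributions have disjoint supports. Hence
\[
\sum_i\norm{T_i[W;y]}^2\le\sum_i\sum_{u\in U_i}\norm{Q_u}^2\le D\,\norm{Q[\{1\}\cup W_2;x]}^2 .
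\]
By~\eqref{eq:jensen}, the contribution of $W$ is at most $\theta^{-h-s}D\,\cE_{s+1}$. This is at most $Dt\,\cE_1$ if $s=0$, and at most $DZ$ if $s\ge1$.

\item \emph{$W_1=W_2=\emptyset$.} By Cauchy--Schwarz, $T_i(y)^2\le t\sum_{u\in U_i}Q_u^2$. As in the first case, the contribution is at most $Dt\,\cE_1$.

\item \emph{$W_1=\emptyset$ and $s\ge1$.} For $i\in L$ we have $T_i[W;y]=\Phi z_i$, where $\Phi z=\sum_uz(u)Q_u$. For $z\in\Fits^{V_1}$, the tensor $\Phi z$ equals $Q[W_2;x']$ for the assignment $x'=(z,x^2,\dots,x^q)$. Also $\sum_iz_i(u)^2\le D$ for every $u$. So Fact~\ref{fact:groth} and~\eqref{eq:jensen} bound the contribution by $\frac\pi2\theta^{-s}D\,\cE_s$. This is at most $\frac\pi2Dt\,\cE_1$ if $s=1$. If $s\ge2$, it is at most $\frac\pi2DZ$, because $\theta^{-s}\le\theta^{-h-(s-1)}$.
\end{enumerate}

Thus $N(A),N(A^c)\lesssim Dt\,\cE_1+DZ$. By~\eqref{eq:cross} and Lemma~\ref{lem:kikuchi}, there is a constant $C$ depending only on $q$ such that
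\[
\cE_1\le kt+C\sqrt{K_\theta Dt\,\cE_1}+C\sqrt{K_\theta DZ}
\le kt+\tfrac12\cE_1+\tfrac12C^2K_\theta Dt+C\sqrt{K_\theta DZ}.
\]
Subtracting $\frac12\cE_1$ from both sides proves the lemma. \qed

\subsection{The second moment bound: proof of Lemma~\ref{lem:kikuchi}}\label{sec:kikuchi}

We start with the matrix inequality stated in the overview.

\begin{lemma}\label{lem:entropic}
Let $(\psi_b)_{b\in\Fits^k}$ be unit vectors that span a real Euclidean space, and let $\rho=\E[\psi_b\psi_b^\top]$. Let $B_1,\dots,B_k$ be linear operators on this space, and put $\alpha=\sum_i\E\norm{B_i\psi_b}^2$ and $\beta=\sum_i\E\norm{B_i^\top\psi_b}^2$. Then
\[
\sum_i\E\big[b_i\ip{\psi_b}{B_i\psi_b}\big]\le2\sqrt{S(\rho)\,\Lambda(\alpha,\beta)} .
\]
\end{lemma}

\begin{proof}
Work in an orthonormal eigenbasis of $\rho$, with eigenvalues $\lambda_u>0$. Let $\rho_i$ and $\chi_i$ be as in Fact~\ref{fact:entropy}. We first show that
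\begin{equation}\label{eq:bkm}
\sum_{u,v}\frac{\rho_i(u,v)^2}{\Lambda(\lambda_u,\lambda_v)}\le4\chi_i .
\end{equation}
Let $f(s)=-S(\rho+s\rho_i)$, which is continuous on $[-1,1]$. For $|s|<1$, the matrix $\rho+s\rho_i=\E[(1+sb_i)\psi_b\psi_b^\top]$ is positive definite and at most $2\rho$. Since $\tr\rho_i=0$, we have $f'(s)=\tr(\rho_i\log(\rho+s\rho_i))$. Differentiating the formula $\log X=\int_0^\infty\big((1+z)^{-1}I-(X+zI)^{-1}\big)\,dz$ gives
\[
f''(s)=\int_0^\infty\tr(\rho_iY_z\rho_iY_z)\,dz,\qquad Y_z=(\rho+s\rho_i+zI)^{-1}\succeq(2\rho+zI)^{-1}.
\]
For positive semidefinite $Y$ and $Y'$, the quantity $\tr(\rho_iY\rho_iY')$ is nondecreasing in each of them. So by Fact~\ref{fact:logmean},
\[
f''(s)\ge\sum_{u,v}\rho_i(u,v)^2\int_0^\infty\frac{dz}{(2\lambda_u+z)(2\lambda_v+z)}=\frac12\sum_{u,v}\frac{\rho_i(u,v)^2}{\Lambda(\lambda_u,\lambda_v)} .
\]
As $\chi_i=\frac12(f(1)+f(-1))-f(0)\ge\frac12\inf_{|s|<1}f''(s)$, this proves~\eqref{eq:bkm}.

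The left-hand side of the lemma equals $\sum_{i,u,v}\rho_i(u,v)B_i(u,v)$. By Cauchy--Schwarz, \eqref{eq:bkm} and Fact~\ref{fact:entropy}, its square is at most
\[
4S(\rho)\sum_{i,u,v}B_i(u,v)^2\,\Lambda(\lambda_u,\lambda_v).
\]
Finally, $\sum_{i,u,v}B_i(u,v)^2\lambda_v=\alpha$ and $\sum_{i,u,v}B_i(u,v)^2\lambda_u=\beta$. So item 3 of Fact~\ref{fact:logmean} bounds the displayed sum by $\Lambda(\alpha,\beta)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:kikuchi}]
Fix $\omega$ until the last step, and let $V$ be the disjoint union of $V_1,\dots,V_r$.

\emph{The lifted vectors.} Index coordinates by multisets of vertices, that is, by $\nu\in\mathbb{Z}_{\ge0}^V$. For $v\in V_j$ put $\zeta_v=\sqrt{\theta_j}\,y^j_v$, and define the unit vector (a coherent state)
\[
\psi_b(\nu)=\prod_{v\in V}e^{-\zeta_v^2/2}\,\frac{\zeta_v^{\nu_v}}{\sqrt{\nu_v!}} .
\]
Under the distribution $\psi_b(\nu)^2$, each $\nu_v$ is Poisson with mean $\zeta_v^2$. With $e_v$ the $v$th standard basis vector, define
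\[
(a_v\phi)(\nu)=\sqrt{\nu_v+1}\,\phi(\nu+e_v),\qquad(a_v^\top\phi)(\nu)=\sqrt{\nu_v}\,\phi(\nu-e_v),
\]
where the second expression is $0$ if $\nu_v=0$. These operators preserve the space of functions that decay faster than every polynomial, which contains each $\psi_b$. On that space they are adjoint to each other, and direct calculation gives
\[
a_v\psi_b=\zeta_v\psi_b,\qquad a_va_w^\top-a_w^\top a_v=\mathbf{1}[v=w]\cdot I .
\]

\emph{The Kikuchi operators.} For $v\in V_j$, let $X_v=\theta_j^{-1/2}a_v^\top$ if $j\in A$, and $X_v=\theta_j^{-1/2}a_v$ otherwise. For $v,w\in V_j$, the two identities above imply
\[
\ip{\psi_b}{X_v\psi_b}=y^j_v,\qquad\ip{X_v\psi_b}{X_w\psi_b}=y^j_vy^j_w+\theta_j^{-1}\,\mathbf{1}[j\in A]\,\mathbf{1}[v=w].
\]
Define
\[
B_i=\sum_{v_1,\dots,v_r}T_i(v_1,\dots,v_r)\,X_{v_1}\cdots X_{v_r}.
\]
The vector $\psi_b$ is a tensor product of $r$ unit vectors, one for each part, and $X_{v_j}$ acts only on the $j$th factor. So the inner products factor over the positions. Multiplying them out gives
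\[
\ip{\psi_b}{B_i\psi_b}=T_i(y),\qquad\norm{B_i\psi_b}^2=\sum_{W\subseteq A}\Big(\prod_{j\in W}\theta_j^{-1}\Big)\norm{T_i[W;y]}^2 .
\]
The adjoint $B_i^\top$ is the same construction with $A^c$ in place of $A$.

Let $\Pi$ be the orthogonal projection onto the finite-dimensional span of the vectors $\psi_b$. Replacing $B_i$ by $\Pi B_i\Pi$ preserves $\ip{\psi_b}{B_i\psi_b}$ and increases neither $\norm{B_i\psi_b}$ nor $\norm{B_i^\top\psi_b}$. Lemma~\ref{lem:entropic} therefore gives
\begin{equation}\label{eq:fixedomega}
\E_b\sum_ib_iT_i(y)\le2\sqrt{S(\rho_\omega)\,\Lambda(\alpha_\omega,\beta_\omega)},
\end{equation}
where $\rho_\omega=\E_b[\psi_b\psi_b^\top]$, $\alpha_\omega=\sum_i\E_b\norm{B_i\psi_b}^2$ and $\beta_\omega=\sum_i\E_b\norm{B_i^\top\psi_b}^2$. Note that $\E_\omega\alpha_\omega=N(A)$ and $\E_\omega\beta_\omega=N(A^c)$.

\emph{The entropy.} By Fact~\ref{fact:entropy}, $S(\rho_\omega)$ is at most the Shannon entropy of $p(\nu)=\E_b\psi_b(\nu)^2$. This in turn is at most $-\sum_\nu p(\nu)\log g(\nu)$ for any probability distribution $g$. Choose $g$ so that the $\nu_v$ are independent and, for $v\in V_j$,
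\[
\Pr\nolimits_g[\nu_v=m]=\frac1{1+\mu_j}\Big(\frac{\mu_j}{1+\mu_j}\Big)^m,\qquad\mu_j=\frac{\ell_j}{|V_j|}.
\]
Under $p$, the mean of $\sum_{v\in V_j}\nu_v$ is $\theta_j\E_b\norm{y^j}^2$. Hence
\[
S(\rho_\omega)\le\sum_j\Big(|V_j|\log(1+\mu_j)+\theta_j\,\E_b\norm{y^j}^2\log(1+1/\mu_j)\Big).
\]
Since $|V_j|\log(1+\mu_j)\le\ell_j$, averaging over $\omega$ gives $\E_\omega S(\rho_\omega)\le H$.

To finish, average~\eqref{eq:fixedomega} over $\omega$, and apply Cauchy--Schwarz followed by item 3 of Fact~\ref{fact:logmean}.
\end{proof}

\section{Lower Bounds for Any Number of Queries}\label{sec:general}

\begin{theorem}\label{thm:xorq}
Let $q\ge2$ and $t\ge3$, and let $M$ be a $(k,t)$-instance of arity $q$ with parts of size at most $n$. Then
\[
\E\val(M_b)\lesssim t\sqrt{kK},\qquad\text{where }K=nt^{-2/q}\log t .
\]
\end{theorem}

\begin{proof}
Let $\theta=t^{-2/q}$, so that $K=K_\theta$.

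\emph{Even $q$.} Apply Lemma~\ref{lem:kikuchi} with $T_i=M_i$, with $y$ an assignment that maximizes $M_b$, and with $\theta_j=\theta$ and $\ell_j=n\theta$. Let $A$ be any set of $q/2$ positions. Then $H\lesssim K$. We have $M_i(y)^2\le t^2$, and $\norm{M_i[W;y]}^2\le t$ for $W\ne\emptyset$. Every weight is at most $\theta^{-q/2}=t$. So $N(A),N(A^c)\lesssim kt^2$, and the bound follows.

\emph{Odd $q=2h+1$.} Since $Kt\ge n$, the reductions of Section~\ref{sec:main} apply, and we may assume~\eqref{eq:setup}. Note that $\theta^{-h-1/2}=t$. For $2\le s\le h+1$, put $d_s=\lceil D\theta^{s-3/2}\rceil$. Then
\[
D\theta^{s-3/2}\ge D\theta^{h-1/2}=\frac{D}{t\theta}\ge\frac{k}{n\theta}\ge1,
\]
so $k/n\le d_s\le2D\theta^{s-3/2}$. Apply Lemma~\ref{lem:decomp} with these thresholds.

Let $|U|=s$, and let $G$ arise from a $(U,d_s)$-grouping of $M'$ or of $M^U$. Apply Lemma~\ref{lem:grouped} with $a=h+1-s$ and $a'=h$. Since
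\[
\frac{kt}{n}\,\theta^{-a-1}\le D\theta^{s-h-2}=Dt\,\theta^{s-3/2}\le d_st,
\]
we get $\cE_{\{0\}}(G)\lesssim Kd_st$. By~\eqref{eq:groupval},
\[
\E\val(M_b^U)\lesssim\sqrt{\frac{kt}{d_s}\cdot Kd_st}=t\sqrt{kK}.
\]
By~\eqref{eq:groupenergy}, we also get $\cE_s(M')\lesssim KDt\,\theta^{s-3/2}$ for $2\le s\le h+1$. So when Lemma~\ref{lem:cs} is applied to $M'$,
\[
Z\lesssim\sum_{s=1}^h\theta^{-h-s}\cdot KDt\,\theta^{s-1/2}=hKDt^2 .
\]
Since $kt\le KDt$, the lemma gives $\cE_1(M')\lesssim KDt$. Then $\E\val(M'_b)\lesssim t\sqrt{kK}$ by~\eqref{eq:valenergy}. Adding the bounds for $M'$ and the at most $2^q$ instances $M^U$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mthm:general}]
Let $t=\lfloor\delta n\rfloor+1\ge3$. Lemma~\ref{lem:normal} and Theorem~\ref{thm:xorq}, applied with parts of size $n|\Sigma|$, give
\[
\eps tk/|\Sigma|^q\lesssim t\sqrt{kn|\Sigma|\,t^{-2/q}\log t}.
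\]
Solve for $k$ and use $\delta n\le t\le2\delta n$. For $q=3$, use Theorem~\ref{thm:xor3} in place of Theorem~\ref{thm:xorq}.
\end{proof}

\appendix

\section{Reduction to Matchings over Any Alphabet: Proof of Lemma~\ref{lem:normal}}\label{app:normal}

We first round fractional matchings. The \emph{mass} of a tensor is the sum of the absolute values of its entries. The mass \emph{at a vertex} is the same sum over the entries that contain that vertex.

\begin{lemma}\label{lem:round}
Let $T$ be a tensor with $q$ positions, of mass at most $1$, and of mass at most $1/t$ at every vertex. Then $\frac{t}{q+1}T$ is a convex combination of signed matchings with at most $t$ hyperedges each.
\end{lemma}

\begin{proof}
The set of such convex combinations is closed. By rounding the entries toward zero and letting $m\to\infty$, we may assume that $tmT$ has integer entries for some positive integer $m$. View $tmT$ as a multiset of at most $tm$ signed hyperedges, in which every vertex has degree at most $m$.

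Place the hyperedges one at a time into $(q+1)m$ classes, keeping each class a matching of size at most $t$. When a hyperedge is placed, fewer than $qm$ classes contain a hyperedge that meets it, and fewer than $m$ classes are full. So some class is available. The average of the classes is $\frac{t}{q+1}T$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:normal}]
Write message bits and outputs as $\pm1$. Assume that the decoder makes exactly $q$ queries, with repetitions allowed, and put $\kappa=|\Sigma|^q$.

Fix $i$. The decoder is a distribution over decision trees, each with $\kappa$ leaves. A leaf $\lambda$ specifies queries $u_1,\dots,u_q$ and answers $c_1,\dots,c_q$. Let $w_\lambda$ be its output multiplied by the probability of its tree. The expected output on a word $y$ is
\[
\sum_\lambda w_\lambda\prod_{j=1}^q\mathbf{1}[y_{u_j}=c_j],\qquad\text{and}\qquad\sum_\lambda|w_\lambda|=\kappa .
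\]
Call a coordinate \emph{heavy} if the sum of $|w_\lambda|$ over the leaves that query it exceeds $q\kappa/t$. There are fewer than $t$ heavy coordinates, hence at most $\delta n$. Let $y$ be $\cC(b)$ with every heavy coordinate overwritten by a fixed symbol. Then $b_i$ times the expected output on $y$ is at least $2\eps$.

On this word, each factor with $u_j$ heavy is a constant, $0$ or $1$, that does not depend on $b$. Discard the leaves with a constant factor $0$. Classify the other leaves by the set $J$ of indices $j$ for which $u_j$ is not heavy. The leaves with $J=\emptyset$ contribute a constant, which is uncorrelated with $b_i$.

For $J\ne\emptyset$, form a tensor $T_i^J$ on $([n]\times\Sigma)^q$ as follows. Each leaf of class $J$ adds $w_\lambda$ to the entry whose $j$th vertex is $(u_j,c_j)$ for $j\in J$ and $(u_{\min J},c_{\min J})$ for $j\notin J$. The leaves of class $J$ then contribute exactly $T_i^J(x)$ to the expected output, where
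\[
x^j_{(u,c)}=\mathbf{1}[\cC(b)_u=c]\quad(j\in J),\qquad x^j_{(u,c)}=1\quad(j\notin J).
\]
This assignment does not depend on $i$. Summing over $i$ and averaging over $b$, we find a nonempty $J$ with
\[
\E\val\Big(\sum_ib_iT_i^J\Big)\ge2^{1-q}\eps k .
\]

Only coordinates that are not heavy occur in $T_i^J$, so $T_i^J/(q\kappa)$ satisfies the hypotheses of Lemma~\ref{lem:round}. Independently for each $i$, draw a signed matching $M_i$ with at most $t$ hyperedges and with expectation $\frac{t}{q(q+1)\kappa}T_i^J$. Since $\val$ is convex, some outcome satisfies
\[
\E_b\val(M_b)\ge\frac{2^{1-q}}{q(q+1)}\cdot\frac{\eps tk}{\kappa}. \qedhere
\]
\end{proof}

\section{Optimality of the Exponents}\label{app:opt}

We recall the normal form used in~\cite{AGKM23}.

\begin{definition}
A map $\cC\colon\Fits^k\to\Fits^n$ is $(3,\delta,\eps)$-\emph{normally decodable} if for each $i$ there are at least $\delta n$ disjoint triples $e\subseteq[n]$ with $\E_b\big[b_i\prod_{v\in e}\cC(b)_v\big]\ge2\eps$.
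\end{definition}

Theorem~\ref{mthm:main} holds for these codes as well. Keep $\lceil\delta n\rceil$ triples for each $i$ and order each triple arbitrarily. This gives a $(k,t)$-instance with $t=\lfloor\delta n\rfloor+1$ and $\E\val(M_b)\ge2\eps\delta nk\ge\eps tk$, to which Theorem~\ref{thm:xor3} applies.

\begin{proposition}\label{prop:scale}
Consider a code with message length $k$ and blocklength $n$.
\begin{enumerate}
\item If it is $(3,\delta,\eps)$-locally decodable, then for every integer $m\ge1$ there is a $(3,\delta/m,\eps)$-locally decodable code with message length $mk$ and blocklength $mn$. The same holds for normally decodable codes.
\item If it is $(3,\delta,\eps)$-normally decodable, then for every odd $r$ there is a $(3,\delta,\eps/\sqrt{2r})$-normally decodable code with message length $rk$ and blocklength $n$.
\end{enumerate}
\end{proposition}

\begin{proof}
For item 1, encode $m$ messages separately and decode within the appropriate block.

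For item 2, split the message into $k$ blocks of $r$ bits and encode the $k$ majorities, which are independent and uniform. Given all the majorities, a message bit has conditional expectation $\gamma$ times the majority of its block, where $\gamma=\frac1r\E|b_1+\dots+b_r|$. Khintchine's inequality gives $\gamma\ge1/\sqrt{2r}$. So every triple for the majority of a block has correlation at least $2\eps/\sqrt{2r}$ with each bit of that block.
\end{proof}

Both operations preserve $\delta n$. The first preserves $k^3\eps^6\delta^2/n$, and the second divides it by $8$, whatever the value of $r$. So up to a constant factor, a code with constant $\delta$ and $\eps$ yields normally decodable codes with arbitrarily small $\delta$ and $\eps$ that are just as close to the bound of Theorem~\ref{mthm:main}.

In particular, start from the code that repeats one bit six times. It is $(3,1/3,1/6)$-locally decodable and $(3,1/3,1/2)$-normally decodable. Consider any bound of the form
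\[
k^3\le O\big(n\log^cn\,/\,\eps^{\alpha}\delta^{\beta}\big)
\]
with constants $c,\alpha,\beta$, valid whenever $\delta n\ge2$. Item 1 gives codes with $k=m$, $n=6m$, $\delta=1/(3m)$ and constant $\eps$. So $\beta\ge2$, for either class of codes. Item 2 gives normally decodable codes with $k=r$, $n=6$, $\delta=1/3$ and $\eps=1/\sqrt{8r}$. So $\alpha\ge6$ for that class. Theorem~\ref{mthm:main} attains both values.

\end{document}
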